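\documentclass[a4paper,12pt]{amsart}
\usepackage[hmargin=2.54cm,vmargin=3.17cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}

\title[A short proof for quasilinear currents]{A Short Proof of Uniqueness in the Calder\'on Problem for Quasilinear Currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jin has shown that, in dimension $n\geq3$, local Dirichlet-to-Neumann maps determine an analytic, translation-covariant quasilinear current up to a diffeomorphism and an invisible current of Hall type. We give a short, self-contained proof of the full theorem. In coordinates formed by a potential and its streamlines, the linearized equation has a normal form with no remaining gauge freedom. One boundary-layer computation determines this normal form and also the nonlinear terms of every order. The proof needs no magnetic Schr\"odinger operator, no conformal normalization, no symbol recursion, and no higher derivatives of the solution map.
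\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Calder\'on problem, quasilinear elliptic equations, nonsymmetric conductivities, boundary determination, local data

\tableofcontents

\section{Introduction}

In \textit{electrical impedance tomography} one applies voltages to the surface of a body, records the resulting currents, and asks what they reveal about the interior. The mathematical question goes back to Calder\'on \cite{Cal80}, who considered Ohm's law with a scalar conductivity. Jin \cite{Jin26} recently answered it for a class of nonlinear, anisotropic and possibly nonsymmetric laws. This article gives a shorter and more elementary proof of Jin's theorem.

Let $\Omega\subset\R^n$, $n\geq3$, be a bounded connected domain with analytic boundary and outer unit normal $\nu$. Put $M=\overline\Omega$, and fix a nonempty open set $\Gamma\subset\partial\Omega$ and an exponent $0<\alpha<1$. A \textit{current} is a map $\cJ(x,s,\xi)$ from $M\times\R\times\R^n$ to $\R^n$. With the notation $\cJ[u]=\cJ(x,u,\nabla u)$, the potential $u$ solves
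\begin{equation}\label{eq:pde}
 \dv\cJ[u]=0\quad\text{in }\Omega,\qquad u=f\quad\text{on }\partial\Omega.
\end{equation}

\begin{remark}
``Analytic'' means real analytic, and analyticity on $M$ includes analytic extension across $\partial\Omega$. Repeated indices are summed, with $i,j$ running from $1$ to $n$ and $a,b$ from $1$ to $n-1$. Dot products and multilinear forms are extended to complex vectors without conjugation.
\end{remark}

The first two assumptions on $\cJ$ are regularity and ellipticity at constants.
\begin{itemize}
\item[(A1)] $\cJ$ is smooth. For each $s$, the map $\cJ(\cdot,s,\cdot)$ is analytic on $M\times\R^n$, and $B_s:=\partial_s\cJ(\cdot,s,0)$ is analytic on $M$.
\item[(A2)] Each constant $s$ satisfies $\dv\cJ[s]=0$, and the symmetric part of the matrix $D_s^{ij}:=\partial_{\xi_j}\cJ^i(\cdot,s,0)$ is positive definite on $M$.
\end{itemize}
For $f$ close to a constant $s$ in $C^{2,\alpha}(\partial\Omega)$, problem \eqref{eq:pde} then has a unique solution $u^f$ close to $s$ in $C^{2,\alpha}(M)$; see Subsection \ref{ss:forward}. The third assumption is \textit{translation covariance}.
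\begin{itemize}
\item[(A3)] For each $s$, one has $u^{f+\lambda}=u^f+\lambda$ whenever $\|f-s\|_{C^{2,\alpha}}$ and the constant $\lambda$ are small enough.
\end{itemize}
The measurements are the \textit{local Dirichlet-to-Neumann (DN) maps}
\begin{equation*}
 N^\Gamma_\cJ(s,h)=\nu\cdot\cJ[u^{s+h}]\,dS\big|_\Gamma,
 \qquad s\in\R,\quad h\in C_c^\infty(\Gamma)\text{ small in }C^{2,\alpha}.
\end{equation*}
The meaning of ``small'' may depend on $s$.

\begin{remark}
In \cite{Jin26} one assumes (A1), ellipticity, translation covariance, and the normalization $u^0=0$, $\cJ(x,0,0)=0$. Covariance then gives $u^s\equiv s$ for all $s$, so those hypotheses imply (A1)--(A3). We will not need the condition $\cJ(x,0,0)=0$.
\end{remark}

Two operations on currents leave the measurements unchanged.

\begin{definition}[Push-forward]
For a diffeomorphism $\Phi$ with Jacobian matrix $\Phi'$, set
\begin{equation}\label{eq:push}
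 (H_\Phi\cJ)(\Phi(x),s,\xi)=\frac{\Phi'(x)\,\cJ(x,s,\Phi'(x)^T\xi)}{|\det\Phi'(x)|}.
\end{equation}
\end{definition}

Under this rule the density $\nabla v\cdot\cJ[u]\,dx$ is independent of coordinates. By integration by parts, so are $\dv\cJ[u]\,dx$ and $\nu\cdot\cJ[u]\,dS$. A diffeomorphism $\Phi$ of $M$ that fixes $\Gamma$ pointwise also preserves the boundary values $s+h$. In that case $\cJ$ and $H_\Phi\cJ$ have the same local DN maps.

\begin{definition}[Invisible currents]
A current $\delta\cJ^i=\cI^i(x,s)+\varphi^{ij}(x,s)\xi_j$ is \textit{invisible on $\Gamma$} if
\begin{equation}\label{eq:invisible}
\begin{gathered}
 \varphi^{ij}=-\varphi^{ji},\qquad \partial_i\varphi^{ij}+\partial_s\cI^j=0,\qquad \partial_i\cI^i=0\quad\text{in }\Omega,\\
 \nu_i\varphi^{ij}=0,\qquad\nu_i\cI^i=0\quad\text{on }\Gamma.
\end{gathered}
\end{equation}
\end{definition}

For such a current and any $u\in C^2(M)$, we have $\nu\cdot\delta\cJ[u]=0$ on $\Gamma$ and
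\begin{equation*}
 \dv\delta\cJ[u]=\partial_i\cI^i+(\partial_i\varphi^{ij}+\partial_s\cI^j)\partial_ju
 +\partial_s\varphi^{ij}\partial_iu\,\partial_ju+\varphi^{ij}\partial_i\partial_ju=0.
\end{equation*}
So $\cJ$ and $\cJ+\delta\cJ$ have the same solutions and the same local DN maps. Jin's theorem \cite[Theorem 1.1]{Jin26} says that there is no further ambiguity.

\begin{theorem}[Jin]\label{thm:main}
Let $\cJ_1,\cJ_2$ satisfy \textup{(A1)--(A3)}. Suppose that $N^\Gamma_{\cJ_1}(s,h)=N^\Gamma_{\cJ_2}(s,h)$ for every $s\in\R$ and all $h\in C_c^\infty(\Gamma)$ that are sufficiently small in $C^{2,\alpha}$. Then there is an orientation-preserving analytic diffeomorphism $\Phi:M\to M$ with $\Phi|_\Gamma=\mathrm{id}$ such that
\begin{equation*}
 \cJ_1=H_\Phi\cJ_2+\delta\cJ\quad\text{on }M\times\R\times\R^n,
\end{equation*}
where $\delta\cJ$ is invisible on $\Gamma$. Its coefficients $\cI,\varphi$ are smooth in $(x,s)$ and analytic in $x$ for each $s$.
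\end{theorem}

\medskip
\noindent\textbf{The linearized problem.}
Both $\Phi$ and $\delta\cJ$ are found by linearizing at constants. Section \ref{sec:linear} proves the following.

\begin{theorem}[The affine part]\label{thm:linear}
Under the hypotheses of Theorem \ref{thm:main}, there are an orientation-preserving analytic diffeomorphism $\Phi:M\to M$ with $\Phi|_\Gamma=\mathrm{id}$ and a current $\delta\cJ$, invisible on $\Gamma$ and with the regularity stated there, such that
\begin{equation*}
 \cR:=\cJ_1-H_\Phi\cJ_2-\delta\cJ
\end{equation*}
satisfies $\cR(x,s,0)=0$ and $\partial_\xi\cR(x,s,0)=0$ for all $(x,s)$.
\end{theorem}

The main simplification is made here. In \cite{Jin26} the linearized operator is turned into a magnetic Schr\"odinger operator. This brings in a conformal and a magnetic gauge, which are normalized for a symbol recursion and removed again afterwards. We keep the divergence structure instead. Near a point of $\Gamma$, in suitable analytic coordinates, the operator is
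\begin{equation}\label{eq:normal}
 \dv(A\nabla\,\cdot\,),\qquad A=\begin{pmatrix}G&-V\\ V^T&1\end{pmatrix},\qquad G=G^T,
\end{equation}
without lower-order terms. The real and imaginary parts of a single identity, \eqref{eq:key} below, then determine the Taylor series of $G$ and $V$.

\medskip
\noindent\textbf{Terms of higher order.}
It remains to show that $\cR=0$. Since $\delta\cJ$ has already been subtracted, a direct comparison of two nonlinear solutions shows that the lowest-order term of $\cR$ in $\xi$ satisfies \eqref{eq:orth} below. Write
\begin{equation}\label{eq:L}
 Jw=D\nabla w+Bw,\qquad Lw=\dv Jw,\qquad L^*v=\dv(D^T\nabla v)-B\cdot\nabla v
\end{equation}
for the linearized current, the linearized operator and its transpose at a constant $s$, where $D=D_s$ and $B=B_s$.

\begin{proposition}[Products of gradients]\label{prop:products}
Let $L$ be the linearized operator, at some constant, of a current satisfying \textup{(A1)} and \textup{(A2)}. Let $K\geq2$, and let $C$ be an analytic field on $M$ of real $(K+1)$-linear forms, symmetric in the last $K$ arguments. Suppose that
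\begin{equation}\label{eq:orth}
 \int_\Omega C(\nabla v,\nabla w_1,\dots,\nabla w_K)\,dx=0
\end{equation}
for all smooth solutions of $L^*v=Lw_1=\dots=Lw_K=0$ with boundary values in $C_c^\infty(\Gamma)$. Then $C=0$.
\end{proposition}

We prove this in Section \ref{sec:nonlinear} with the boundary-layer computation already used for $G$ and $V$. All $K+1$ solutions oscillate, so every order $K$ is handled at once. No reduction to $K=2$ by Runge approximation and analytic boundary regularity is needed.

\subsection*{Relation to previous work}
The closest work is \cite{Jin26}. Besides the theorem and its division into a linear and a nonlinear step, we take three ideas from that paper. They are the use of (A3) to make $\Phi$ independent of $s$, the extension of $\Phi$ to $\partial\Omega$ as an isometry, and the testing of the nonlinear identity with boundary layers whose frequencies sum to zero. The case $K=2$ of Proposition \ref{prop:products} is proved in \cite[Section 4.2]{Jin26}. Our Lemma \ref{lem:algebra} shortens the algebra there and extends it to all $K$, keeping its convexity and symmetry arguments. No result of \cite{Jin26} is assumed.

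\textit{Linear problems.} Uniqueness for analytic symmetric conductivities is due to Lee and Uhlmann \cite{LU89}, Lassas and Uhlmann \cite{LU01}, and Lassas, Taylor and Uhlmann \cite{LTU03}. Subsection \ref{ss:continuation} reproduces the Poisson embedding argument of Lassas, Liimatainen and Salo \cite{LLS20}, without the function spaces; see \cite{CLLT26} for a version with a potential. Boundary determination by oscillating data goes back to Kohn and Vogelius \cite{KV84}. We follow the approach by approximate solutions \cite{NT01,KY02,Sal19}, together with a local form of Alessandrini's identity \cite{Ale88}. The normal form \eqref{eq:normal} combines two classical devices. One is to write a divergence-free drift as the divergence of an antisymmetric matrix, as in \cite{SSSZ12}. The other, familiar from fluid mechanics, is to use a potential and its stream functions as coordinates.

The smooth anisotropic problem was recently solved in \cite{OAI26}, and C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU26} extended the solution to magnetic Schr\"odinger operators. Their theorem could replace part of the linear step of \cite{Jin26}. It is much deeper than the analytic case, and its proof still starts from boundary determination.

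\textit{Nonlinear problems.} Sun and Uhlmann \cite{SU97} studied anisotropic conductivities depending on the potential by linearizing at constants. Higher-order linearization was developed in \cite{KLU18,FO20,LLLS21}, and C\^arstea and Feizmohammadi \cite{CF21} treated identities of the form \eqref{eq:orth} for the Euclidean Laplacian. Building on \cite{CFKU26}, Lin \cite{Lin26} proved a three-gradient theorem on smooth Riemannian manifolds and recovered smooth currents near the zero section up to gauge. That work assumes $\cJ(x,s,0)=0$ and a symmetric $D_0$, which Theorem \ref{thm:main} does not. We use none of these results, and rely only on the textbook elliptic theory recalled next.

\section{Preliminaries}\label{sec:prelim}

\subsection{The forward problem}\label{ss:forward}
We use three standard facts about a real uniformly elliptic second-order operator $P$ on $M$.
\begin{itemize}
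\item[(E1)] Suppose that $P$ has $C^\alpha$ coefficients and no zeroth-order term. Then the map $w\mapsto(Pw,w|_{\partial\Omega})$ is an isomorphism from $C^{2,\alpha}(M)$ to $C^\alpha(M)\times C^{2,\alpha}(\partial\Omega)$, and $w$ is smooth on $M$ if the coefficients and data are. If $Pw=0$ and $0\leq w|_{\partial\Omega}\not\equiv0$, then $w>0$ in $\Omega$. See \cite[Theorems 3.5, 6.14 and 6.19]{GT01}.
\item[(E2)] If $P$ has analytic coefficients, then solutions of $Pw=0$ on open sets are analytic \cite[Section 8.6]{Hor90}. Hence a solution on a connected open subset of $\Omega$ vanishes if it is smooth up to an open piece of $\partial\Omega$ and has zero Cauchy data there. Indeed, its extension by zero across that piece is again a solution.
\item[(E3)] (Cauchy--Kovalevskaya.) If $P$ has analytic coefficients, then $Pw=0$ has an analytic solution near any point of $\partial\Omega$ with prescribed analytic Cauchy data \cite[Section 9.4]{Hor90}.
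\end{itemize}

Throughout this section, currents satisfy (A1) and (A2), and $s$ is fixed. Differentiating $\dv\cJ[s]=0$ in $s$ gives $\dv B=0$. So the operators $L$ and $L^*$ in \eqref{eq:L} have analytic coefficients and no zeroth-order term. They are related by the identity
\begin{equation}\label{eq:green}
 \nabla v\cdot Jz+z\,L^*v=\dv(zD^T\nabla v),
\end{equation}
which holds for arbitrary $C^1$ coefficients $D,B$. We write $w^h$, or $w_s^h$, for the solution of $Lw=0$ with boundary value $h$. From now on $h$ ranges over $C_c^\infty(\Gamma)$.

Since $\cJ$ is smooth, the map $u\mapsto(\dv\cJ[u],u|_{\partial\Omega})$ is $C^1$ between the spaces in (E1). Its derivative at $u=s$ is the isomorphism associated with $L$. The inverse function theorem gives the local solution map $f\mapsto u^f$ and the expansion
\begin{equation}\label{eq:expansion}
 u^{s+\varepsilon h}=s+\varepsilon w^h+o(\varepsilon)\quad\text{in }C^{2,\alpha}(M).
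\end{equation}

\subsection{Separation by solutions and analytic continuation}\label{ss:continuation}

\begin{lemma}[Separation]\label{lem:separation}
The functions $w^h$ separate the points of $\Omega$, and their gradients span $\R^n$ at every point of $\Omega$.
\end{lemma}

\begin{proof}
Otherwise all $w^h$ are annihilated by a nonzero distribution $\omega$ of the form $\delta_x-\delta_{x'}$ or $c\cdot\nabla\delta_x$. Let $\Sigma\subset\Omega$ be its finite support. Solve $L^*v=\omega$ with $v$ smooth on $M\setminus\Sigma$ and $v|_{\partial\Omega}=0$; to do so, apply an interior parametrix to $\omega$, cut off, and remove the smooth error by (E1). Green's formula gives
\begin{equation*}
 0=\langle\omega,w^h\rangle=\int_{\partial\Omega}h\,\nu\cdot D^T\nabla v\,dS\qquad\text{for all }h.
\end{equation*}
Thus $v$ has zero Cauchy data on $\Gamma$, and it vanishes on the connected set $\Omega\setminus\Sigma$ by (E2). So $v$ is a nonzero finite sum of derivatives of point masses. By ellipticity $L^*v$ then has order at least two, whereas $\omega$ has order at most one.
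\end{proof}

For two currents, let $w_1^h$ and $w_2^h$ be the corresponding solutions. Call an analytic map $F$ from an open subset of $\Omega$ into $\Omega$ a \textit{matching} if $w_2^h=w_1^h\circ F$ on its domain for all $h$. By Lemma \ref{lem:separation}, two matchings agree wherever both are defined.

\begin{lemma}[Continuation]\label{lem:continuation}
A matching $F$ that is a diffeomorphism between nonempty open sets extends to a matching $\Phi:\Omega\to\Omega$ that is an analytic diffeomorphism.
\end{lemma}

\begin{proof}
All matchings glue to a maximal one, $\Phi:\mathcal D\to\Omega$. We show that the nonempty open set $\mathcal D$ is closed in $\Omega$. Let $x_k\in\mathcal D$ tend to $x\in\Omega$. Along a subsequence $\Phi(x_k)\to x'\in M$, and then $w_2^h(x)=w_1^h(x')$ for all $h$. If $x'$ were on $\partial\Omega$, a datum $0\leq h\not\equiv0$ with $h(x')=0$ would contradict the positivity in (E1). So $x'\in\Omega$.

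By Lemma \ref{lem:separation} there are $h_1,\dots,h_n$ such that, with $W_m=(w_m^{h_1},\dots,w_m^{h_n})$, the map $W_1$ is an analytic chart on a neighborhood $O$ of $x'$. Since $W_2(x)=W_1(x')$, the analytic map $\widetilde F=(W_1|_O)^{-1}\circ W_2$ is defined on a ball about $x$. For large $k$ this ball contains $x_k$, and $\Phi(x_k)\in O$, so $\widetilde F=\Phi$ near $x_k$. The analytic functions $w_2^h-w_1^h\circ\widetilde F$ therefore vanish on the whole ball. Hence $\widetilde F$ is a matching and $x\in\mathcal D$.

It follows that $\mathcal D=\Omega$. Exchanging the currents and starting from $F^{-1}$ gives an analytic map $\Psi:\Omega\to\Omega$ with $w_1^h=w_2^h\circ\Psi$. By Lemma \ref{lem:separation}, $\Psi$ is the inverse of $\Phi$.
\end{proof}

\subsection{Streamline coordinates}
Let $\gamma$ be the symmetric part of $D$. In other coordinates, $J$, $D$, $B$ and $\gamma$ are always transformed by \eqref{eq:push}, and $\nabla$ and $\dv$ refer to the new coordinates. Then \eqref{eq:L} and $\dv B=0$ keep their form, and $Lw$ and $L^*v$ are only multiplied by a positive Jacobian factor.

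\begin{lemma}\label{lem:chart}
Any analytic coordinates $y=(y^1,\dots,y^{n-1})$ on $\Gamma$, centered at a point $p$, extend to analytic coordinates $(y,t)$ near $p$ in which $M$ is given by $t\geq0$ and
\begin{equation*}
 \gamma=\begin{pmatrix}G&0\\0&1\end{pmatrix}.
\end{equation*}
\end{lemma}

\begin{proof}
Use (E3) to solve $\dv(\gamma\nabla t)=0$ near $p$, with $t=0$ and $-\nu\cdot\gamma\nabla t\,dS=dy$ on $\partial\Omega$. Here $dy$ is the positive coordinate density. The analytic vector field $X=\gamma\nabla t$ is transversal to $\partial\Omega$, and $t$ increases into $\Omega$. Extend each $y^a$ to be constant along the integral curves of $X$. Then $(y,t)$ are analytic coordinates near $p$, in which $X$ has the components $\gamma^{in}$. The choice of $y$ gives $\gamma^{an}=0$. The equation $\dv X=0$ now reads $\partial_t\gamma^{nn}=0$, and the Cauchy data give $\gamma^{nn}=1$ at $t=0$.
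\end{proof}

We call this a \textit{streamline chart} for $L$. We restrict it to a small cylinder $Q=Q_0\times[0,t_0]$, where $Q_0$ is a closed ball centered at $0$. We identify $Q$ with a subset of $M$ that meets $\partial\Omega$ exactly in $\{t=0\}\subset\Gamma$.

\subsection{Boundary layers}
In a streamline chart, for $\eta\in\R^{n-1}\setminus\{0\}$, put
\begin{equation}\label{eq:zeta}
 \mu(y)=\bigl(G^{ab}(y,0)\eta_a\eta_b\bigr)^{1/2},\qquad \zeta(y)=(\eta,i\mu(y))\in\mathbb C^n.
\end{equation}
Let $P$ be $L$ or $L^*$, let $\chi$ be smooth and supported in the interior of $Q_0$, and let $\tau\geq1$. The \textit{boundary layer} for $P$ with frequency $\eta$ and cutoff $\chi$ is the solution of $Pw=0$ in $\Omega$ with boundary value $\chi(y)e^{i\tau y\cdot\eta}$. We write $O(\tau^{-\infty})$ for a quantity that is uniformly $O(\tau^{-N})$ for every $N$ as $\tau\to\infty$.

\begin{lemma}\label{lem:layer}
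There is $c>0$ such that the boundary layer $w$ satisfies
\begin{equation}\label{eq:layer}
 \nabla w=i\tau\chi\,e^{i\tau y\cdot\eta-\tau\mu t}\,\zeta+O(e^{-c\tau t})+O(\tau^{-\infty})\quad\text{on }Q.
\end{equation}
On $M\setminus Q$ and on $\partial Q\cap\{t>0\}$, both $w$ and $\nabla w$ are $O(\tau^{-\infty})$.
\end{lemma}

\begin{proof}
Let $\mathscr E$ be the space of functions $e^{-\mu(y)T}q(y,T)$, where $q$ is a polynomial in $T$ whose coefficients are smooth and supported in $\operatorname{supp}\chi$. This space is stable under differentiation and under multiplication by $T$ and by smooth functions of $y$. Its elements are $O(e^{-cT})$ for $T\geq0$, with $c=\frac12\min\mu$.

In the chart, $P=\partial_t^2+G^{ab}\partial_a\partial_b$ up to first-order terms. Expanding the coefficients in powers of $t=T/\tau$ gives the formal series
\begin{equation*}
 P\bigl(e^{i\tau y\cdot\eta}U(y,\tau t)\bigr)\sim e^{i\tau y\cdot\eta}\sum_{k\geq0}\tau^{2-k}(P_kU)(y,\tau t),
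 \qquad P_0=\partial_T^2-\mu^2,
\end{equation*}
where each $P_k$ maps $\mathscr E$ to itself. We have $P_0(e^{-\mu T}q)=e^{-\mu T}(\partial_T-2\mu)\partial_Tq$, and $\partial_T-2\mu$ is invertible on polynomials. Starting from $U_0=\chi e^{-\mu T}$, we can therefore solve successively
\begin{equation*}
 P_0U_k=-\sum_{l=1}^kP_lU_{k-l},\qquad U_k\in\mathscr E,\qquad U_k|_{T=0}=0\qquad(k\geq1).
\end{equation*}
Fix $N$ and a smooth function $\rho(t)$ equal to $1$ near $0$ and to $0$ near $t_0$. Set
\begin{equation*}
 \widetilde w=\rho(t)\,e^{i\tau y\cdot\eta}\sum_{k=0}^{N+2}\tau^{-k}U_k(y,\tau t),
\end{equation*}
extended by zero to $M$. The terms of $P\widetilde w$ containing derivatives of $\rho$ are exponentially small in $C^1$. By Taylor's theorem, the rest is a finite sum of terms $\tau^{-l}e^{i\tau y\cdot\eta}\kappa(y,t)U(y,\tau t)$ with $l\geq N+1$, $\kappa$ smooth and $U\in\mathscr E$. Hence $\|P\widetilde w\|_{C^1}=O(\tau^{-N})$. Since $\widetilde w=w$ on $\partial\Omega$, (E1) gives $\|w-\widetilde w\|_{C^2(M)}=O(\tau^{-N})$. As $N$ is arbitrary, both claims follow from the formula for $\widetilde w$.
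\end{proof}

The next lemma is used for both the linear and the nonlinear problem. The boundary layers in it may belong to different operators, each written in its own streamline chart on the same cylinder $Q$.

\begin{lemma}[Leading coefficient]\label{lem:leading}
Let $w_0,\dots,w_K$, $K\geq1$, be boundary layers with a common cutoff $\chi$ and with frequencies satisfying $\eta_0+\dots+\eta_K=0$. Let $\zeta_k=(\eta_k,i\mu_k)$ be the corresponding vectors \eqref{eq:zeta}. Let $C=t^rC_r(y)+O(t^{r+1})$, $r\geq0$, be a smooth field of $(K+1)$-linear forms on $Q$. If
\begin{equation*}
 \int_QC(\nabla w_0,\dots,\nabla w_K)\,dy\,dt=O(\tau^{-\infty})
\end{equation*}
for every $\chi$, then $C_r(\zeta_0,\dots,\zeta_K)=0$ on $Q_0$.
\end{lemma}

\begin{proof}
Put $\bar\mu=\mu_0+\dots+\mu_K$. The oscillating factors in \eqref{eq:layer} cancel, so the integrand equals
\begin{equation*}
 (i\tau\chi)^{K+1}t^re^{-\tau\bar\mu t}C_r(\zeta_0,\dots,\zeta_K)
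 +O\bigl((\tau^Kt^r+\tau^{K+1}t^{r+1})e^{-c\tau t}\bigr)+O(\tau^{-\infty}).
\end{equation*}
The error terms integrate to $O(\tau^{K-r-1})$. Multiplying the integral by $\tau^{r-K}$ and letting $\tau\to\infty$ gives
\begin{equation*}
 r!\int_{Q_0}\chi^{K+1}\,\bar\mu^{-r-1}\,C_r(\zeta_0,\dots,\zeta_K)\,dy=0.
\end{equation*}
Now take $\chi\geq0$ with support shrinking to a point.
\end{proof}

\subsection{An algebraic lemma}

\begin{lemma}\label{lem:algebra}
Let $n\geq3$ and $K\geq2$. Let $|\cdot|$ be the norm of an inner product on $\R^{n-1}$, and put $\zeta(\eta)=(\eta,i|\eta|)$. Let $C$ be a real $(K+1)$-linear form on $\R^n$, symmetric in its last $K$ arguments. If $C(\zeta(\eta_0),\dots,\zeta(\eta_K))=0$ for all nonzero $\eta_0,\dots,\eta_K$ with sum zero, then $C=0$.
\end{lemma}

\begin{proof}
Identify $\eta$ with $(\eta,0)$, and let $e=(0,\dots,0,1)$. Take nonzero $\eta_1,\dots,\eta_K$ such that $\eta_1$ and $\theta=\eta_2+\dots+\eta_K$ are linearly independent. Consider the linear form $\ell=C(\,\cdot\,,\zeta(\eta_1),\dots,\zeta(\eta_K))$. Replacing $\eta_1$ by $\sigma\eta_1$ with $\sigma>0$ only multiplies $\ell$ by $\sigma$, so the hypothesis gives
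\begin{equation*}
 -\sigma\ell(\eta_1)-\ell(\theta)+i|\sigma\eta_1+\theta|\,\ell(e)=0\qquad\text{for all }\sigma>0.
\end{equation*}
The function $\sigma\mapsto|\sigma\eta_1+\theta|$ is strictly convex, hence not affine. Thus $\ell(e)=\ell(\eta_1)=0$. Since $n-1\geq2$, the tuples considered are dense, and this conclusion holds for all $\eta_1,\dots,\eta_K$.

The vectors $\zeta(\eta)$ span $\mathbb C^n$, as one sees from $\zeta(\eta)\pm\zeta(-\eta)$. It follows that $C(e,\dots)=0$ and $C(\eta,\zeta(\eta),\dots)=0$, where the dots stand for arbitrary real vectors. The real and imaginary parts of the second identity give $C(\eta,\eta,\dots)=C(\eta,e,\dots)=0$. Therefore $C(z,z,\dots)=0$ for every $z=\eta+\lambda e\in\R^n$. So $C$ changes sign when its first two arguments are exchanged, and it is unchanged when the second and third are exchanged. The product of these two transpositions has order three and sends $C$ to $-C$. Hence $C=0$.
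\end{proof}

\section{Recovery of the affine part}\label{sec:linear}

We prove Theorem \ref{thm:linear}. The constant $s$ is fixed until Subsection \ref{ss:affine}, and the subscript $m=1,2$ refers to $\cJ_m$. Differentiating the measurements $N^\Gamma_{\cJ_m}(s,\varepsilon h)$ in $\varepsilon$ at zero, and $N^\Gamma_{\cJ_m}(s,0)$ in $s$, gives
\begin{equation}\label{eq:data}
 \nu\cdot J_1w_1^h=\nu\cdot J_2w_2^h,\qquad \nu\cdot B_1=\nu\cdot B_2\qquad\text{on }\Gamma.
\end{equation}
By linearity, $h$ may be complex here.

\subsection{Reduction to the normal form}
Choose analytic coordinates $y$ on a piece of $\Gamma$. Extend them to streamline charts $\psi_1$ for $L_1$ and $\psi_2$ for $L_2$, with the same image $Q$. In this subsection and the next, every object with subscript $m$ is written in the chart $\psi_m$. The two charts agree on the boundary, so \eqref{eq:data} becomes
\begin{equation}\label{eq:data-chart}
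 (J_1w_1^h)^n=(J_2w_2^h)^n,\qquad B_1^n=B_2^n\qquad\text{at }t=0.
\end{equation}

\begin{lemma}\label{lem:normal}
There are real matrix fields $A_1,A_2$ of the form \eqref{eq:normal}, analytic on $Q$, such that $L_m=\dv(A_m\nabla\,\cdot\,)$ and, for all $h$,
\begin{equation}\label{eq:flux}
 (A_1\nabla w_1^h)^n=(A_2\nabla w_2^h)^n\qquad\text{at }t=0.
\end{equation}
\end{lemma}

\begin{proof}
We omit the subscript $m$. Let $S=D-\gamma$ be the antisymmetric part of $D$. Since $\dv B=0$,
\begin{equation*}
 Lw=\dv(\gamma\nabla w)+Z\cdot\nabla w,\qquad Z^j=\partial_iS^{ij}+B^j,\qquad \dv Z=0.
\end{equation*}
By integrating in $y^1$, choose analytic functions $\beta^a(y)$ with $\partial_a\beta^a=B^n(y,0)$. By \eqref{eq:data-chart} we can use the same $\beta$ for both currents. Define $A$ by \eqref{eq:normal}, with $G$ from Lemma \ref{lem:chart} and
\begin{equation*}
 V^a(y,t)=S^{na}(y,0)-\beta^a(y)+\int_0^tZ^a(y,t')\,dt'.
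\end{equation*}
Then $\partial_tV^a=Z^a$. The function $\partial_aV^a+Z^n$ vanishes at $t=0$, because $Z^n=-\partial_aS^{na}+B^n$, and its $t$-derivative is $\dv Z=0$. So $\partial_aV^a=-Z^n$ on $Q$, and
\begin{equation*}
 \dv(A\nabla w)-\dv(\gamma\nabla w)=\partial_t(V^a\partial_aw)-\partial_a(V^a\partial_tw)=Z\cdot\nabla w.
\end{equation*}
Thus $L=\dv(A\nabla\,\cdot\,)$. At $t=0$ we have
\begin{equation*}
 (Jw^h)^n=\partial_tw^h+S^{na}\partial_ah+B^nh=(A\nabla w^h)^n+\partial_a(\beta^ah).
\end{equation*}
The last term is the same for both currents, so \eqref{eq:flux} follows from \eqref{eq:data-chart}.
\end{proof}

\subsection{Determination near the boundary}

\begin{lemma}\label{lem:local}
On $Q$ we have $A_1=A_2$, and $w_1^h=w_2^h$ for all $h$.
\end{lemma}

\begin{proof}
Let $w_1,w_2$ be the boundary layers for $L_1,L_2$ with frequency $\eta$, and let $v$ be the boundary layer for $L_2^*$ with frequency $-\eta$, all with cutoff $\chi$. On $Q$, the transpose of $L_2$ is $L_2^*=\dv(A_2^T\nabla\,\cdot\,)$. The vector field
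\begin{equation*}
 X=v\,(A_1\nabla w_1-A_2\nabla w_2)-(w_1-w_2)\,A_2^T\nabla v
\end{equation*}
therefore has divergence $\nabla v\cdot(A_1-A_2)\nabla w_1$. At $t=0$ we have $w_1=w_2$, so $X^n=0$ there by \eqref{eq:flux}. On the rest of $\partial Q$ we have $X=O(\tau^{-\infty})$ by Lemma \ref{lem:layer}. Hence
\begin{equation*}
 \int_Q\nabla v\cdot(A_1-A_2)\nabla w_1\,dy\,dt=O(\tau^{-\infty}).
\end{equation*}
Suppose that $A_1-A_2=O(t^r)$, as is true for $r=0$. Let $\dot G(y)$ and $\dot V(y)$ be the coefficients of $t^r$ in $G_1-G_2$ and $V_1-V_2$. Lemma \ref{lem:leading} with $K=1$ gives
\begin{equation}\label{eq:key}
 0=\begin{pmatrix}-\eta\\ i\mu_2\end{pmatrix}\cdot
 \begin{pmatrix}\dot G&-\dot V\\ \dot V^T&0\end{pmatrix}
 \begin{pmatrix}\eta\\ i\mu_1\end{pmatrix}
 =-\eta\cdot\dot G\eta+i(\mu_1+\mu_2)\,\dot V\cdot\eta
\end{equation}
for all $\eta\neq0$, where $\mu_m>0$ is given by \eqref{eq:zeta} for $G_m$. The real part gives $\dot G=0$, and the imaginary part gives $\dot V=0$. By induction $A_1-A_2$ vanishes to infinite order at $t=0$, and by analyticity it vanishes on $Q$.

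Now $w_1^h-w_2^h$ solves $\dv(A_1\nabla w)=0$ on $Q$ and has zero Cauchy data at $t=0$, by \eqref{eq:flux}. It vanishes by (E2).
\end{proof}

\subsection{The global identification}
We return to Euclidean coordinates.

\begin{proposition}\label{prop:global}
There is an orientation-preserving analytic diffeomorphism $\Phi$ of $M$, with $\Phi|_\Gamma=\mathrm{id}$, such that $w_2^h=w_1^h\circ\Phi$ for all $h$, and such that $\cJ_1$ and $H_\Phi\cJ_2$ have the same linearized operator at $s$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:local}, $\psi_1^{-1}\circ\psi_2$ is a matching on the interior of its domain. Lemma \ref{lem:continuation} extends it to a matching $\Phi$ that is an analytic diffeomorphism of $\Omega$. The linearized operators of $\cJ_1$ and $H_\Phi\cJ_2$ have analytic coefficients in $\Omega$. They agree on an open set because $A_1=A_2$, so they agree on $\Omega$.

Their principal parts give $\gamma_1\circ\Phi=|\det\Phi'|^{-1}\Phi'\gamma_2\Phi'^T$. This says that $\Phi$ is an isometry from $(\Omega,g_2)$ to $(\Omega,g_1)$, where the metrics
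\begin{equation*}
 g_m=(\det\gamma_m)^{1/(n-2)}\gamma_m^{-1}
\end{equation*}
are analytic on $M$. The $g_m$-distance $d_m(x)$ from $x$ to $\partial\Omega$ is the infimum of the lengths of the curves from $x$ that leave every compact subset of $\Omega$. Hence $d_1\circ\Phi=d_2$. Near $\partial\Omega$, the function $d_m$ and its $g_m$-gradient flow $\theta_m^\sigma$ extend analytically across the boundary, since the normal exponential map is analytic. The isometry $\Phi$ intertwines the two flows. So for a small fixed $\sigma>0$,
\begin{equation*}
 \Phi=\theta_1^{-\sigma}\circ\Phi\circ\theta_2^{\sigma}\qquad\text{on }\{0<d_2<\sigma\}.
\end{equation*}
The right side is analytic across $\partial\Omega$. The same argument applies to $\Phi^{-1}$, so $\Phi$ extends to an analytic diffeomorphism of $M$.

By continuity, $h=h\circ\Phi$ on $\partial\Omega$ for all $h\in C_c^\infty(\Gamma)$, which forces $\Phi|_\Gamma=\mathrm{id}$. Along $\Gamma$, the derivative $\Phi'$ fixes tangent vectors and sends inward vectors to inward vectors. So $\det\Phi'>0$ on $\Gamma$, and hence on the connected set $M$.
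\end{proof}

\subsection{The invisible current}\label{ss:affine}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
By (A3), $u_m^{s+\lambda+\varepsilon h}=u_m^{s+\varepsilon h}+\lambda$ for small $\lambda$ and $\varepsilon$. Differentiating at $\varepsilon=0$ shows that $w_{m,s}^h$ is locally constant in $s$, and thus independent of $s$. Since matchings are unique, the map $\Phi$ of Proposition \ref{prop:global} is the same for every $s$.

Replace $\cJ_2$ by $H_\Phi\cJ_2$. This preserves (A1), (A2) and the local DN maps, and now $L_1=L_2$ for every $s$. Define $\delta\cJ=\cI+\varphi\xi$ by
\begin{equation*}
 \cI=(\cJ_1-\cJ_2)(x,s,0),\qquad \varphi=\partial_\xi(\cJ_1-\cJ_2)(x,s,0)=D_1-D_2.
\end{equation*}
These coefficients have the required regularity by (A1), and $\cR$ and $\partial_\xi\cR$ vanish at $\xi=0$ by construction. It remains to check \eqref{eq:invisible}.

Assumption (A2) gives $\partial_i\cI^i=0$, and the measurements with $h=0$ give $\nu_i\cI^i=0$ on $\Gamma$. Note that $\partial_s\cI=B_1-B_2$. The second-order coefficients of $L_1-L_2=0$ show that $\varphi$ is antisymmetric, and the first-order coefficients give $\partial_i\varphi^{ij}+\partial_s\cI^j=0$. Finally, $w_1^h=w_2^h$, so \eqref{eq:data} yields $\nu_i\varphi^{ij}\partial_jw_1^h=0$ on $\Gamma$. By antisymmetry the vector field $\nu_i\varphi^{ij}\partial_j$ is tangent to $\Gamma$. It annihilates every $h\in C_c^\infty(\Gamma)$, so it is zero.
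\end{proof}

\section{Recovery of the nonlinear part}\label{sec:nonlinear}

\subsection{The integral identity}

\begin{lemma}\label{lem:identity}
Let $\cJ_1,\cJ_2$ satisfy \textup{(A1)} and \textup{(A2)} and have the same local DN maps. Put $\cR=\cJ_1-\cJ_2$. Suppose that $K\geq2$ and that $\partial_\xi^k\cR(x,s,0)=0$ for $0\leq k<K$ and all $(x,s)$. Then, for each $s$, the field
\begin{equation*}
 C(\xi_0,\xi_1,\dots,\xi_K)=\xi_0\cdot\partial_\xi^K\cR(x,s,0)(\xi_1,\dots,\xi_K),\qquad \xi_0,\dots,\xi_K\in\R^n,
\end{equation*}
satisfies \eqref{eq:orth} for the common linearized operator $L$ at $s$.
\end{lemma}

\begin{proof}
The hypothesis implies that the two currents have the same $D$ and $B$. Fix a real $h$ and a real solution of $L^*v=0$ with boundary value in $C_c^\infty(\Gamma)$. For small $\varepsilon$, put $u_m=u_m^{s+\varepsilon h}$ and $z=u_1-u_2$. Then
\begin{equation*}
 X:=\cJ_1[u_1]-\cJ_2[u_2]=\cR[u_1]+D^\varepsilon\nabla z+B^\varepsilon z,
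\end{equation*}
where $D^\varepsilon$ and $B^\varepsilon$ are the averages of $\partial_\xi\cJ_2$ and $\partial_s\cJ_2$ over the segment from $(x,u_2,\nabla u_2)$ to $(x,u_1,\nabla u_1)$. By \eqref{eq:expansion}, they tend to $D$ and $B$ in $C^{1,\alpha}$ as $\varepsilon\to0$. Use (E1) to solve
\begin{equation*}
 \dv\bigl((D^\varepsilon)^T\nabla v^\varepsilon\bigr)-B^\varepsilon\cdot\nabla v^\varepsilon=0\quad\text{in }\Omega,
 \qquad v^\varepsilon=v\quad\text{on }\partial\Omega.
\end{equation*}
The operator on the left tends to $L^*$ in the norm of maps $C^{2,\alpha}\to C^\alpha$. Hence $v^\varepsilon\to v$ in $C^{2,\alpha}$.

The field $X$ is divergence free, $\nu\cdot X=0$ on $\Gamma$, and $v^\varepsilon=0$ on $\partial\Omega\setminus\Gamma$. So $\int_\Omega\nabla v^\varepsilon\cdot X\,dx=0$. Since $z=0$ on $\partial\Omega$, identity \eqref{eq:green} for the coefficients $D^\varepsilon,B^\varepsilon$ gives $\int_\Omega\nabla v^\varepsilon\cdot(D^\varepsilon\nabla z+B^\varepsilon z)\,dx=0$. Subtracting, we obtain
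\begin{equation*}
 \int_\Omega\nabla v^\varepsilon\cdot\cR[u_1]\,dx=0.
\end{equation*}
The $\xi$-derivatives of $\cR$ of order less than $K$ vanish at $(x,u_1(x),0)$. Taylor's theorem in $\xi$ and \eqref{eq:expansion} therefore give, uniformly on $M$,
\begin{equation*}
 \cR[u_1]=\frac{\varepsilon^K}{K!}\,\partial_\xi^K\cR(x,s,0)(\nabla w^h,\dots,\nabla w^h)+o(\varepsilon^K).
\end{equation*}
Dividing by $\varepsilon^K$ and letting $\varepsilon\to0$ proves \eqref{eq:orth} for $w_1=\dots=w_K=w^h$. Polarization in $h$ gives it for all real solutions, and multilinearity extends it to complex ones.
\end{proof}

\subsection{Injectivity}

\begin{proof}[Proof of Proposition \ref{prop:products}]
Take a streamline chart for $L$, and transform $C$ so that the integrand of \eqref{eq:orth} is unchanged as a density. The transformed field is still real, analytic and symmetric in its last $K$ arguments. Let $v$ be a boundary layer for $L^*$ and let $w_1,\dots,w_K$ be boundary layers for $L$, with a common cutoff and arbitrary nonzero frequencies summing to zero. By Lemma \ref{lem:layer}, the part of the integral \eqref{eq:orth} over $\Omega\setminus Q$ is $O(\tau^{-\infty})$. Hence so is the part over $Q$.

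If $C=t^rC_r(y)+O(t^{r+1})$, then Lemma \ref{lem:leading} shows that each $C_r(y)$ satisfies the hypothesis of Lemma \ref{lem:algebra}, for the inner product $G(y,0)$. Thus $C_r=0$. By induction on $r$, the field $C$ vanishes to infinite order at $t=0$. Being analytic, it vanishes on $M$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\Phi$, $\delta\cJ$ and $\cR$ from Theorem \ref{thm:linear}. The current $\widetilde\cJ_2=H_\Phi\cJ_2+\delta\cJ$ has the same local DN maps as $\cJ_1$. It is smooth, analytic in $(x,\xi)$ for each $s$, and agrees with $\cJ_1$ to first order at $\xi=0$. So it satisfies (A1) and (A2).

Suppose that $\cR=\cJ_1-\widetilde\cJ_2$ is not identically zero. Since $\cR$ is analytic in $\xi\in\R^n$, there is a least $K$ such that $\partial_\xi^K\cR(x,s,0)\neq0$ for some $(x,s)$, and $K\geq2$ by Theorem \ref{thm:linear}. Lemma \ref{lem:identity}, applied to $\cJ_1$ and $\widetilde\cJ_2$, and Proposition \ref{prop:products} give $\partial_\xi^K\cR(\cdot,s,0)=0$ for every $s$. This is a contradiction. Hence $\cJ_1=H_\Phi\cJ_2+\delta\cJ$.
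\end{proof}

\end{document}
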